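\documentclass{article}
\usepackage{amssymb,amsmath}
\usepackage{theorem}
\theoremstyle{plain}
\theorembodyfont{\itshape}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theorembodyfont{\rmfamily}
\newtheorem{example}[theorem]{Example}
\def\bC{\mathbb{C}} \def\bN{\mathbb{N}} \def\bQ{\mathbb{Q}} \def\bZ{\mathbb{Z}}
\def\cA{\mathcal{A}} \def\cD{\mathcal{D}} \def\cH{\mathcal{H}} \def\cM{\mathcal{M}}
\def\cN{\mathcal{N}} \def\cO{\mathcal{O}} \def\cR{\mathcal{R}} \def\cS{\mathcal{S}}
\def\cX{\mathcal{X}}
\def\vG{\varGamma} \def\ep{\epsilon}
\def\res{\mathrm{res}} \def\gr{\mathrm{gr}}
\def\qed{\hfill $\Box$ \par\medskip}
\title{\bf Hypergeometric Series with Short Contiguous Relations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
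A hypergeometric series has order $m$ if its contiguous series span a space of dimension $m$
over the rational functions of its free parameters. Gamma product formulas have order one, and
three-term relations of Gauss's type correspond to order two. We prove that, apart from one
elementary class, a series ${}_{q+1}F_q$ of order $m$ has at most $2m+3$ free parameters,
whatever its length, its argument and the rational linear constraints on its parameters.
Very-well-poised series attain this bound for every $m$.
\end{abstract}

\section{Introduction}
Let $(\alpha)_n := \vG(\alpha+n)/\vG(\alpha)$ and $\bN := \bZ_{\ge 0}$. Take a constant
$z \in \bC^{\times}$, a polynomial $P(n,w)$, and affine functions $\alpha_0, \dots, \alpha_q$,
$\beta_0 = 1, \beta_1, \dots, \beta_q$ of $w = (w_1, \dots, w_d)$ whose linear parts, or
{\sl slopes}, have integer coefficients. We set
\begin{equation} \label{eqn:f}
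f(w) := \sum_{n=0}^{\infty} P(n,w) \,
\frac{(\alpha_0)_n \cdots (\alpha_q)_n}{(\beta_0)_n \cdots (\beta_q)_n} \, z^n
\end{equation}
under the following assumptions.
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item[(a)] The slopes span a space of dimension $d$.
\item[(b)] No difference $\alpha_i - \beta_j$ is an integer constant.
\item[(c)] For each $w \in \bN^d$, no $\beta_j(w)$ lies in $\bZ_{\le 0}$ and the series converges
or terminates.
\end{enumerate}
By (a) and (b), all $d$ free parameters really occur. A pair with $\alpha_i - \beta_j$ a constant
in $\bN$ can be absorbed into $P$.

We identify functions on $\bN^d$ that agree outside an algebraic hypersurface. They then form a
vector space $\cS$ over $k := \bC(w)$, on which $\bZ^d$ acts by shifts. The {\sl order} of $f$ is
the dimension of the span of its shifts. This covers terminating and non-terminating series alike,
since a relation with continuous parameters persists on a general translate of a lattice cone.
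By the Ore--Sato theorem \cite{AP}, order one means that $f$ has the shift quotients of a
{\sl gamma product}, in which rational and exponential factors are allowed.

\medskip\noindent
{\bf Problem I} \ How many free parameters can a series of order $m$ have?
\medskip

The sums of Gauss, Pfaff--Saalsch\"utz and Dougall have order one and three, four and five free
parameters \cite{Bailey}. Wilson's ${}_9F_8$ has order two and seven parameters \cite{Wilson}.
The problem cannot be treated one length at a time, because the Wilf--Zeilberger (WZ) method
produces series of order one with $q$ arbitrarily large \cite{Au,Gessel,WZ}.

Iwasaki and Kusakabe \cite{IK} ask why gamma product formulas are sporadic, and obtain arithmetic
constraints in a region where $q = d = m = 1$. Further results on ${}_2F_1$ are due to Ebisu
\cite{Ebisu}, Iwasaki \cite{Iwasaki1,Iwasaki2}, and Beukers and Forsg{\aa}rd \cite{BF}. Iwasaki
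names the extension to ${}_{q+1}F_q$ as the eventual goal. The lower bounds for telescopers in
\cite{AL} come from the denominator of the summand, so they do not bear on Problem I. In this
article we solve Problem I for all $q$ and $m$.

One class has to be set aside. Put
\begin{equation} \label{eqn:T}
T := z^n \prod_{i=0}^q \frac{\vG(n+\alpha_i)}{\vG(n+\beta_i)}, \qquad
\varTheta := \prod_{i=0}^q \frac{\vG(\beta_i)}{\vG(\alpha_i)}, \qquad
s := \sum_{i=0}^q (\beta_i - \alpha_i),
\end{equation}
so that the summand of $f$ is $P \varTheta T$. We call $T$ {\sl Saalsch\"utzian} if $z = 1$ and $s$
is an integer constant. We call $f$ {\sl elementary} if $f = 0$, or if $T$ is Saalsch\"utzian and
$f$ has the shift quotients of a rational multiple of $\varTheta$.

\section{Main Results}
\begin{theorem} \label{thm:main}
If the series \eqref{eqn:f} is non-elementary and has order $m$, then
$$ d \le 2m+3. $$
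For every $m \ge 1$ there is a series for which equality holds.
\end{theorem}

In particular, three-term contiguous relations stop at seven parameters. The theorem also limits
reduction formulas. A non-elementary series has $d \le 7$ if it is a gamma product times one Gauss
function with linear parameters, and $d \le 11$ if it is a gamma product times two of them.
The relations satisfied by $f$ are not assumed to come from telescoping.

Theorem \ref{thm:main} follows from two statements about the summand. Let $T_J$ be $T$ with each
$\alpha_i$ replaced by $\alpha_i - J$ and each $\beta_i$ by $\beta_i + J$. With $\Delta$ the forward
difference in $n$, put
$$ M(T) := \bigcup_{J \ge 0} k[n] \, T_J, \qquad \cH(T) := M(T)/\Delta M(T). $$
Linear relations in $\cH(T)$ are the contiguous relations. By a {\sl module} we mean a
$k$-vector space with a semilinear action of the shifts in $w$.

\begin{theorem} \label{thm:module}
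Under {\rm (a)} and {\rm (b)}, every nonzero submodule of $\cH(T)$ has dimension at least $(d-3)/2$.
\end{theorem}

\begin{theorem} \label{thm:ss}
Under {\rm (b)}, the module $\cH(T)$ is semisimple unless $T$ is Saalsch\"utzian. In that case it has a
semisimple submodule whose quotient is zero or the trivial module $k$.
\end{theorem}

Au \cite{Au} asks whether the normalized summand of a summation formula always has WZ mates.
Theorem \ref{thm:ss} shows that this is so after adding a series with sum zero.

\begin{corollary} \label{cor:wz}
Let $f$ be non-elementary of order one, and let $C$ be a gamma product with the same shift quotients.
Then some $k$-linear combination $F_1$ of shifts of the summand has sum $f$ and is such that $F_1/C$
has a WZ mate in every direction.
\end{corollary}

\begin{example} \label{ex:vwp}
The terminating very-well-poised series
\begin{equation} \label{eqn:vwp}
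\sum_{n=0}^{N} (a+2n) \frac{(a)_n (-N)_n}{n! \, (1+a+N)_n}
\prod_{i=1}^{2m+2} \frac{(b_i)_n}{(1+a-b_i)_n}, \qquad \sum_i b_i = N + (m+1)a + m,
\end{equation}
has $2m+3$ free parameters and order $m$; see \S\ref{ss:sharp}. It is Dougall's ${}_7F_6$ for $m = 1$
and Wilson's ${}_9F_8$ for $m = 2$.
\end{example}

\begin{example}
Elementary series must be excluded. If $N = N_1 + \cdots + N_r$, then taking the $N$-th difference of a
polynomial of degree $N$ gives an elementary formula with $2r$ parameters,
$$ \sum_{n=0}^N \frac{(-N)_n}{n!} \prod_{i=1}^r \frac{(b_i+N_i)_n}{(b_i)_n}
= \frac{(-1)^N N!}{(b_1)_{N_1} \cdots (b_r)_{N_r}}. $$
\end{example}

We do not classify the cases of equality, and we do not treat confluent series.

The article is organized as follows. In \S\ref{sec:res} we attach residues to the places where a
series terminates; terminating sums are also the main tool of \cite{IK,Iwasaki1}. These residues are
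controlled by the Sylvester--Gallai theorem, in the spirit of the rank bounds for identities between
products of linear forms in \cite{KS,PY}. They provide the start of an induction in \S\ref{sec:one}.
The induction is carried out in \S\ref{sec:high}, where Theorem \ref{thm:module} is proved by letting
an upper parameter cancel a lower one. The remaining statements are proved in \S\ref{sec:series} with
the help of a theorem of Mochizuki.

\section{Residues} \label{sec:res}
In this section and the next, $\varLambda := \bZ^D$, $K := \bC(x_1, \dots, x_D)$ and
$$ T(x) = e^{\lambda(x)} \prod_i \vG(\ell_i(x) + c_i), $$
where $\lambda$ is linear and the $\ell_i$ are primitive integral linear forms. We assume that $T$ is
{\sl reduced}: no two factors have $\ell_i = -\ell_j$ and $c_i + c_j \in \bZ$. Every hypergeometric
term has the shift quotients of a rational multiple of such a $T$, by \cite{AP} and the reflection and
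multiplication formulas. Let $U$ be the $\bQ$-span of the $\ell_i$. Its dimension is the {\sl rank} of
$T$. For a space $W$ of rational linear forms, put $b(W) := \sum_{\ell_i \in W} \ell_i$.

\subsection{Walls}
A {\sl flat} $X$ is an affine subspace of $\bC^D$ with rational direction. We write $X^{\perp}$ for the
rational linear forms constant on $X$, and $\varLambda_X$ for the lattice vectors parallel to $X$.
Let $T_X$ be the restriction of $T$ to $X$, with the factors having $\ell_i \in X^{\perp}$ omitted.

A {\sl wall} is a hyperplane $H = \{\ell_i + c_i = j\}$ with $j \in \bZ$. Its multiplicity $\mu_H$ is the
number of indices $i$ that produce it, and these share one {\sl normal} $\ell_H := \ell_i$. Walls are
counted with multiplicity. The term $T$ has no pole on {\sl far positive} walls ($j \gg 0$), and a pole
of order $\mu_H$ on {\sl far negative} ones.

Let $G \subset X$ be flats whose dimensions differ by one, and let $u \in \varLambda_X$ be transversal
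to $G$. The walls containing $G$ but not $X$ fall into two groups by the sign of $\ell_H(u)$. We call
$G$ {\sl balanced in $X$} if both groups have the same size $r(X,G)$. We call $X$ {\sl balanced} if this
holds for all $G$. The normal direction of a balanced hyperplane is a {\sl center}.

Suppose that $E$ is balanced in a hyperplane $H_0 = \{y = 0\}$, with $r(H_0,E) = r \ge 1$. We say that $E$
is {\sl tilted} against $y$ if every generic $u$ with $y(u) > 0$ makes at least $r$ of the $2r$ normals
negative. Here and below, $y$ also denotes its own linear part.

\begin{lemma} \label{lem:walls}
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item Let $0 \ne e \in \bC(X) T_X$. For $j \gg 0$, the pole order of $e$ along $G + ju$ is the size of the
group with $\ell_H(u) < 0$. If $e$ is $\varLambda_X$-periodic, then $X$ is balanced and $e$ has a pole of
order $r(X,G)$ along every $G$.
\item If $X$ is balanced and $W \supset X^{\perp}$, then $b(W) \in X^{\perp}$.
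\item If $y$ is a center not parallel to $\ell_i$, then the span of $y$ and $\ell_i$ contains some $\ell_j$
parallel to neither.
\item Let $y \in W \subset W'$, with some $\ell_i$ in $W' \setminus W$. If $H_0 \cap H$ is tilted against $y$
for every wall $H$ with $\ell_H \in W' \setminus W$, then $b(W') - b(W)$ is a negative multiple of $y$.
\end{enumerate}
\end{lemma}
{\it Proof}. Assertion (1) follows from the location of the poles of $\vG$. For (3), intersect a balanced
hyperplane with a wall of the $i$-th factor and take a wall from the opposite group.

Fix $\varPi \supset X^{\perp}$ of dimension $\dim X^{\perp} + 1$, and $u \in \varLambda_X$ not killed by
$\varPi$. Let $G$ run over the flats in $X$ with $G^{\perp} = \varPi$, modulo translation by $u$. The $i$-th
factor meets $|\ell_i(u)|$ of them, so
\begin{equation} \label{eqn:b}
b(\varPi) - b(X^{\perp}) = \sum_G \, \sum_{H \supset G, \, H \not\supset X} \frac{\ell_H}{|\ell_H(u)|}.
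\end{equation}
If $X$ is balanced, this vanishes on $u$. Summing over $\varPi \subset W$ gives (2).

For (4) take $X = H_0$. The normalized normals at $E$ are $t + a_i y$ and $-(t + a_i' y)$ for
$1 \le i \le r$. No $a_i$ equals an $a_j'$, because $T$ is reduced. Tilting says that
$\#\{a_i < c\} \ge \#\{a_i' < c\}$ for generic $c$. Hence $\sum a_i < \sum a_i'$, and \eqref{eqn:b}
applies. \qed

\subsection{Polar Systems}
Fix finitely many $\varLambda$-orbits of rational hyperplanes, including all walls, and call them
{\sl marked}. We put $\mu_H = 0$ if $H$ is not a wall. A {\sl polar system} $\rho$ assigns to each marked $H$ an
element $\rho_H \in KT$, taken modulo functions without pole along $H$. We require that near any given
point, $\rho_H$ has a representative with poles on marked hyperplanes only.

Let $E$ be a flat of codimension two, and $(y_1, y_2, \xi)$ affine coordinates with $E = \{y_1 = y_2 = 0\}$.
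For a holomorphic function $h$ put
$$ \ep_E(h) := \sum_{H \supset E} \res_H \, (h \, \rho_H \, dy_1 \wedge dy_2). $$
Here $\res_H$ is taken in the plane $\xi = \mathrm{const}$, first along $H$ and then at the origin. Thus
$\ep_E(h)$ is a meromorphic function on $E$, depending on finitely many Taylor coefficients of $h$ in
$(y_1,y_2)$. A polynomial $A$ {\sl annihilates} $\ep_E$ if $\ep_E(Ah) = 0$ for all $h$. This does not depend on
the coordinates, since tilting the planes only produces $\xi$-derivatives of such expressions.

We use two standard reciprocity laws.
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item[(R1)] If the $\rho_H$ with $H \supset E$ have a common representative with marked poles only, then
$\ep_E = 0$.
\item[(R2)] If $G$ has codimension three, then the residues along $G$ of the $\ep_E(h)$ with $E \supset G$,
multiplied by suitable nonzero constants, add up to zero.
\end{enumerate}
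The first is the residue theorem on $\mathbb{P}^1$, applied to the homogeneous part of degree $-2$.
The second follows by applying the first inside each $H \supset G$.

Call $A(y_1,y_2)$ {\sl extreme} for $E$ if $y_1 A$ and $y_2 A$ annihilate $\ep_E$ but $A$ does not. Such an $A$
exists whenever $\ep_E \ne 0$. Near a general point of $E$, the term $T$ is a rational function times a unit
restricting to $T_E$. Therefore
$$ \ep_E(Ah) = e \cdot h|_E \qquad \mbox{with} \quad 0 \ne e \in \bC(E) T_E. $$

\begin{lemma} \label{lem:prop}
Suppose that $e$ has a pole of order $r \ge 1$ along a flat $G \subset E$. Then $\ep_{E'} \ne 0$ for some other
$E' \supset G$. If there is only one such $E'$, then no product of fewer than $r$ equations of hyperplanes
containing $E'$ but not $E$ annihilates $\ep_{E'}$.
\end{lemma}
{\it Proof}. Let $h$ be a product of $r-1$ equations of hyperplanes containing $G$ but not $E$. Then $\ep_E(Ah)$
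has a simple pole along $G$. By (R2), $\ep_{E'}(Ah) \ne 0$ for some $E' \neq E$. \qed

\subsection{A Criterion for Telescoping}
\begin{lemma} \label{lem:int}
Let $T$ have rank at least three, and let $y \ne 0$ be a rational linear form with $b(U) \in \bQ y$. Let
$v \in \varLambda$ be primitive, with $y(v) = 0$ and $\ell_i(v) \ne 0$ for all $\ell_i \notin \bQ y$. Suppose that
$F \in KT$, that the classes $\rho_H$ vanish on far positive walls, and that
\begin{equation} \label{eqn:rho}
\rho_{H+v}(x+v) - \rho_H(x) \equiv F(x) \quad \mbox{along every wall } H.
\end{equation}
Suppose also that for some polynomial $g \neq 0$, the family $g\rho$ is a polar system with these properties:
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item[{\rm (i)}] its pole order along $H$ is at most $\mu_H$, unless $y \in H^{\perp}$;
\item[{\rm (ii)}] its residue $\ep_E$ vanishes, unless $y \in E^{\perp}$.
\end{enumerate}
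Then $F(x) = G(x+v) - G(x)$ for some $G \in KT$.
\end{lemma}
{\it Proof}. Choose integral coordinates $(n, w_1, w_2, \dots)$ with $v = (1,0,\dots,0)$, so that on the
$(n,w_1)$-plane $y$ vanishes and two of the $\ell_i$ are independent. Lower the $c_i$ by integers until $T$ has a
pole of order $\mu_H$ on every wall with $\rho_H \ne 0$. For a far negative wall $H = \{n = n_H(w)\}$ put
$\phi_H := (g \rho_H/T)|_H \in \bC(w)$. For a finite set $\cX$ of such walls consider the divided difference
$$ \phi[\cX] := \sum_{H \in \cX} \frac{\phi_H}{\prod_{H' \in \cX \setminus \{H\}} (n_H - n_{H'})}. $$

This is a polynomial in $w_1$. To see it, give $w_2, w_3, \dots$ very general values. The resulting plane
misses all marked hyperplanes with normal $y$, and all triple intersections of codimension three. The
function $h := 1/(T \prod_{H \in \cX} (n - n_H))$ is entire, and by (i), $h g \rho_H$ has a pole along $H$ only
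for $H \in \cX$. Hence the residue of $(w_1-c)^j \phi[\cX]$ at $w_1 = c$ is a sum of values
$\ep_E((w_1-c)^j h)$ with $y \notin E^{\perp}$. It vanishes by (ii).

Next group the $\ell_i \notin \bQ y$ into classes proportional on the plane. In a class with sum $b'$, select a
factor with $\ell_i(v) \, b'(v) \ge 0$. Take a far negative wall of this factor and its successive translates by
$\pm v$ in the negative direction. On these walls \eqref{eqn:rho} reads
$$ R \cdot (\phi_{H+v}/g(x+v)) - \phi_H/g = F/T, \qquad R := T(x+v)/T(x). $$
The degree of $R$ in $w_1$ on them is $(b(U) - b')(v) = -b'(v)$. By our choice of sign, the degrees of the $\phi_H$
in $w_1$ are bounded along the sequence.

Take two such sequences from different classes, with common degree bound $\delta \geq 0$. If $\cX$ contains more than
$\delta$ walls from each, every term of $\phi[\cX]$ has negative degree, so $\phi[\cX] = 0$. Hence a single
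polynomial $\phi \in \bC(w)[n]$ interpolates all the $\phi_H$ in both sequences. With $G := \phi T/g$, the
rational function $(G(x+v) - G(x) - F)/T$ vanishes on infinitely many walls, so it is zero. \qed

\subsection{Separations}
A {\sl separation} over $W \subset U$ is a pair of distinct subspaces $W_1, W_2 \supset W$, each spanned by $W$
and one further $\ell_i \notin W$, such that every $\ell_i$ in $W_1 + W_2$ lies in $W_1 \cup W_2$.

\begin{lemma} \label{lem:sg}
If $\dim U/W \ge 3$, there is a separation over $W$. If $\dim U/W \ge 4$, there is one such that all centers in
$W_1 + W_2$ lie in $W$.
\end{lemma}
{\it Proof}. Consider the finite set of images of the $\ell_i \notin W$ in the real projective space of $U/W$.
The first assertion is the Sylvester--Gallai theorem.

Motzkin \cite{Motzkin} proved that a finite set spanning real projective $3$-space spans a plane in which all of
its points but one, say $Q$, lie on a line $L$. By Lemma \ref{lem:walls}.(3), a line joining the image of a center
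to a different point of our set contains a further point of the set. So the plane contains no such image: one on
$L$ fails this test with $Q$, and one off $L$ fails it with a suitable point of $L$. Now take $Q$ and any point of the
set on $L$. \qed

\section{Submodules of Dimension One} \label{sec:one}
A {\sl WZ form} \cite{Zeilberger} for $T$ is a family $F_u \in KT$, indexed by $u \in \varLambda$, with
$F_{u+u'}(x) = F_u(x) + F_{u'}(x+u)$. It is {\sl exact} if $F_u(x) = G(x+u) - G(x)$ for some $G \in KT$.

\begin{proposition} \label{prop:wz}
If $T$ has rank at least seven, every WZ form for $T$ is exact.
\end{proposition}

\subsection{The Polar System of a WZ Form}
As in the rational case \cite{CKW}, we treat the poles orbit by orbit. Take a $\varLambda$-orbit of irreducible
hypersurfaces with stabilizer $\varLambda'$, and a basis of $\varLambda$ containing a basis of $\varLambda'$. For
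$\pm u$ in this basis, $F_u$ has poles on finitely many members of the orbit, apart from poles of order at most
$\mu_H$ on far negative walls.

If $\varLambda/\varLambda'$ has rank at least two, discard finitely many members so that the rest are free of these
poles and connected by the steps $\pm u$. Otherwise the orbit consists of rational hyperplanes. We orient it by a
primitive normal $\ell_H$, chosen arbitrarily if they are not walls, and keep only the far positive members.

For $Z$ in the orbit put $\rho_Z := -F_u$, where $Z + u$ is any member that was kept. By connectedness, this is
well defined modulo functions without pole along $Z$, and
\begin{equation} \label{eqn:equiv}
\rho_{Z+u}(x+u) - \rho_Z(x) \equiv F_u(x) \quad \mbox{along } Z \qquad (u \in \varLambda).
\end{equation}

On the far negative side of an orbit of hyperplanes, \eqref{eqn:equiv} shows that the terms of $\rho_H$ of order
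greater than $\mu_H$ are invariant under translation. If they are nonzero, we call the orbit {\sl polar} and let
$\tilde{\mu}_H$ be their order. The leading coefficient is then periodic, so $H$ is balanced by Lemma
\ref{lem:walls}.(1). Otherwise we put $\tilde{\mu}_H := \mu_H$. We mark the walls and the polar hyperplanes.

There is a polynomial $g \ne 0$ such that $g \rho_Z$ has order at most $\tilde{\mu}_Z$ for marked $Z$, and no pole
for unmarked $Z$. If $g(x_0+u) \ne 0$, then by \eqref{eqn:equiv} $g F_u$ has only marked poles near $x_0$. Hence
$g\rho$ is a polar system.

Call a flat {\sl good} if $g$ does not vanish identically on it. At good flats we work with $\rho$ itself, and
by (R1) and \eqref{eqn:equiv} its residues $\ep_E$ are invariant under translation. We call $E$ an {\sl axis} if
$\ep_E \ne 0$ on its good translates. For the same reason, the residues of $g\rho$ vanish at all other flats, good or
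not. In what follows, flats are translated to good position without comment. Axes have two properties.
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item[(A1)] For an extreme $A$, the function $e = \ep_E(A)$ is periodic. So $E$ is balanced and $e$ has a pole of
order $r(E,G)$ along every $G$.
\item[(A2)] For generic $u$, $\ep_E$ is annihilated by the product of the equations of the marked $H \supset E$ with
$\ell_H(u) < 0$, each to the power $\tilde{\mu}_H$. In particular, an axis lies in at least three marked hyperplanes.
\end{enumerate}
For (A2), translate $E$ far in a direction near $u$. Then $\rho_H = 0$ whenever $\ell_H(u) > 0$.

\subsection{The Bound on the Rank}
\begin{lemma} \label{lem:sep}
Let $W_1, W_2$ be a separation over $W$ such that all polar normals in $W_1 + W_2$ lie in $W$. Consider the axes and
polar hyperplanes $X$ with $X^{\perp} \subset W$. If there are any, their spaces $X^{\perp}$ have a nonzero common element.
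\end{lemma}
{\it Proof}. By Lemma \ref{lem:walls}.(2), it suffices to show that $b(W_j) \ne b(W)$ for some $j$. By (A2), an axis with
$E^{\perp} \subset W_1 + W_2$ has $E^{\perp} \subset W_1$ or $E^{\perp} \subset W_2$.

Suppose first that one of the $X$ is an axis. Intersecting it with a wall whose normal lies in $W_1 \setminus W$, we obtain
from Lemma \ref{lem:prop} an axis $E$ with $E^{\perp} \subset W_1$ and $E^{\perp} \not\subset W$. Let
$H_0 = \{y = 0\} \supset E$ have normal space $E^{\perp} \cap W$, with $y = \ell_{H_0}$ if $H_0$ is marked.

For a wall $H$ with $\ell_H \in W_2 \setminus W$, put $E' := H_0 \cap H$ and $G := E \cap H$. Then
$G^{\perp} \cap W_1 = E^{\perp}$ and $G^{\perp} \cap W_2 = E'^{\perp}$. So $E$ and $E'$ are the only possible axes through $G$.
The marked hyperplanes containing $G$ but not $E$ are those containing $E'$ other than $H_0$, and none of them is polar.
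By (A1), $E'$ is balanced in $H_0$ with $r(H_0,E') = r(E,G)$. Lemma \ref{lem:prop} and (A2) show that $E'$ is tilted
against $y$. Now Lemma \ref{lem:walls}.(4) applies.

Suppose next that one of the $X$ is a polar hyperplane $H_0 = \{y = 0\}$, with $y = \ell_{H_0}$. If there is an axis
$E$ with $E^{\perp} \subset W_1 + W_2$ and $E^{\perp} \not\subset W$, the preceding argument applies. Otherwise no flat
$E' = H_0 \cap H$ with $\ell_H \in W_2 \setminus W$ is an axis.

Put $r := r(H_0,E')$. Take a generic $u$ with $y(u) < 0$, and translate $E'$ far in that direction. Suppose that fewer
than $r$ of the other walls through $E'$ have $\ell_H(u) < 0$. Let $B$ be a product of $r-1$ equations of hyperplanes
$\ne H_0$ through $E'$, including those walls. Only $H_0$ contributes to
$\ep_{E'}(y^{\tilde{\mu}_{H_0}-1} B)$. Its contribution is nonzero, because the leading coefficient of $\rho_{H_0}$ has a
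pole of order $r$ along $E'$. This contradiction shows that $E'$ is tilted against $-y$, and Lemma \ref{lem:walls}.(4)
applies again. \qed

{\it Proof of Proposition $\ref{prop:wz}$}. Suppose that the spaces $X^{\perp}$ of all axes and polar hyperplanes have a
common element $y \ne 0$. By Lemma \ref{lem:walls}.(2) we may take $y = b(U)$ if $b(U) \ne 0$. Lemma \ref{lem:int} then
shows that $F_v = 0$ after subtracting an exact form. Every $F_u$ is now $v$-periodic. It is therefore zero, since $T$
has walls transversal to $v$.

Suppose there is no such $y$. All the spaces $X^{\perp}$ lie in $U$, by Lemma \ref{lem:walls}.(3) and (A2). We choose $W$
as follows.
\begin{enumerate}
\setlength{\itemsep}{-1pt}
\item If there are two non-parallel polar normals, $W$ is their span.
\item If there is just one polar direction, $W$ is its span with some $E^{\perp}$ not containing it.
\item If there is none, there are two planes $E^{\perp}$ with zero intersection, or three that meet pairwise and have
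zero intersection. Then $W$ is their span.
\end{enumerate}
In these cases $\dim W$ is at most $2$, $3$ and $4$. Lemma \ref{lem:sg} provides a separation that contradicts
Lemma \ref{lem:sep}. \qed

\section{Cancellation of Parameters} \label{sec:high}
We return to the term \eqref{eqn:T}, but now $\beta_0$ is arbitrary and (a), (b) are not assumed. Let $T^{\circ}$ be obtained
by deleting pairs with $\alpha_i - \beta_j \in \bZ$ as long as possible. We always assume that some factors survive. Then no
nonzero rational multiple of $T$ is periodic in $n$, so $\Delta$ is injective on $KT$, where $K = \bC(n,w)$. Let $S$ be the
affine span of the slopes of the surviving parameters, and put $d(T) := \dim S$. We shall prove that
\begin{equation} \label{eqn:goal}
d(T) \le 2 \dim \cN + 3 \qquad \mbox{for every nonzero submodule } \cN \subset \cH(T).
\end{equation}

\subsection{Specialization}
The deleted pairs allow extra poles at $n \equiv -\gamma \bmod \bZ$, where $\gamma$ runs over their classes modulo $\bZ$.
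On a space of polar parts $\Delta$ is injective, because supports are finite. So there is an exact sequence
\begin{equation} \label{eqn:seq}
0 \to \cH(T^{\circ}) \to \cH(T) \to \bigoplus_{\gamma} \cR_{\gamma} \to 0.
\end{equation}
Here $\cR_{\gamma}$ is filtered by pole order, with graded pieces $k \, T^{\circ}_{\gamma}$, where $T^{\circ}_{\gamma}$ is the
restriction of $T^{\circ}$ to $n = -\gamma$ in the sense of \S\ref{sec:res}. The map to the $j$-th piece adds up the
coefficients of the poles of order $j$. For the same reason $\cH(T)$ embeds in $KT/\Delta KT$.

\begin{lemma} \label{lem:one}
If $\cH(T)$ has a submodule of dimension one, then $d(T) \le 5$. If this submodule has nonzero image in some
$\cR_{\gamma}$ with the slope of $\gamma$ outside $S$, then $d(T) \le 4$.
\end{lemma}
{\it Proof}. Let $F$ span the submodule, and let $C(w)$ be a gamma product with the same shift quotients as the class of $F$.
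Each difference of $F/C$ in $w$ equals $\Delta$ of a unique element of $KT/C$. By uniqueness, these elements and $F/C$ form a WZ
form, which is not exact. The reduced form of $T^{\circ}/C$ has rank at least $d(T)+1$. In the second case $C$ is a rational
multiple of $T^{\circ}_{\gamma}$, and the rank is $d(T)+2$. Apply Proposition \ref{prop:wz}. \qed

Now let $T = T^{\circ}$. Let $Y = \{y = 0\}$ be a rational hyperplane in the $w$-space on which some factors of $T$ survive, and
let $\cO$ be its local ring. Put $M_{\cO} := \bigcup_J \cO[n] T_J$ and $\cH_{\cO} := M_{\cO}/\Delta M_{\cO}$.

\begin{lemma} \label{lem:spec}
For a submodule $\cN \subset \cH(T)$ put $\cN_{\cO} := \cN \cap \cH_{\cO}$. Then $\bar{\cN} := \cN_{\cO}/y \cN_{\cO}$ is a
submodule of $\cH(T|_Y)$ of the same dimension as $\cN$.
\end{lemma}
{\it Proof}. We have $\cH_{\cO}/y\cH_{\cO} = \cH(T|_Y)$, and $\cH_{\cO}$ is torsion-free because $\Delta$ is injective on
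$M(T|_Y)$. It remains to see that $\cH_{\cO}$ is finitely generated, which is the usual reduction of creative telescoping. Put
$A(n) := \prod (n + \alpha_i - J)$ and $B(n) := \prod (n + \beta_i + J)$. For large $J$, the resultants of $A(n+c)$ and
$B(n+c')$ with $c, c' \in \{0,-1\}$ are units of $\cO$. Hence $\cO[n] T_{J+1}$ is the sum of the three modules
$\cO[n] T_J(n+c)$ with $|c| \le 1$. So a single $\cO[n] T_J$ maps onto $\cH_{\cO}$. Finally,
$$ \Delta (n^j B(n-1) T_J) = \{ z (n+1)^j A(n) - n^j B(n-1) \} \, T_J. $$
The leading coefficient is $z-1$, or $j - s + \mathrm{const}$ if $z = 1$. It is a unit for large $j$, so polynomials of
bounded degree suffice. \qed

\subsection{Finding a Singular Hyperplane}
\begin{lemma} \label{lem:pinch}
Let $T = T^{\circ}$, $d(T) \ge 6$ and $\cN \ne 0$. There is a hyperplane $Y$, whose normal is a difference of slopes and on which
some factors survive, such that $\bar{\cN}$ has a quotient of dimension one.
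\end{lemma}
{\it Proof}. By the reflection formula we may put $T$ in the form of \S\ref{sec:res}, with $v = (1,0,\dots,0)$ and
$\ell_i(v) = \pm 1$. Its rank is $d(T)+1$, and $b(U)$ vanishes on $v$. For $F \in \bC[n,w] T_J$ define
$$ \rho_H := - \sum_{j \ge 0} F(x+jv) \quad \mbox{if } \ell_H(v) = 1, \qquad
\rho_H := \sum_{j < 0} F(x+jv) \quad \mbox{if } \ell_H(v) = -1, $$
omitting the terms without pole along $H$. This is a polar system that satisfies \eqref{eqn:rho} and vanishes on far positive
walls. By (R1), its residues $\ep_E^F$ are invariant under translation by $v$, and they vanish if $F \in \Delta M(T)$. They also
vanish unless $E$ lies in two walls. In that case $E$ projects isomorphically onto a hyperplane $Y_E$ of the $w$-space, whose
normal is a difference of slopes.

Suppose that $\ep_E^F \ne 0$ for some $F$ with class in $\cN$, and that some factors survive on $Y = Y_E$. The residue $\ep_E^F$
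makes sense for all $F \in M_{\cO}$. Choose $A$ extreme for the whole family of $\ep_E^F$ with $F$ in $\cN_{\cO}$. Then
$F \mapsto \ep_E^F(A)$ is a nonzero map of modules $\bar{\cN} \to \bC(E) T_E$, as required.

Assume therefore that this never happens, and fix $F$ with nonzero class in $\cN$. Whenever $\ep_E := \ep_E^F \ne 0$, all factors
cancel on $Y_E$, so $\bC \times Y_E$ is balanced. Multiplying $F$ by a polynomial in $w$, we may assume the following: in each
$\varLambda$-orbit, the flats with $\ep_E \ne 0$ lie over infinitely many hyperplanes or over none.

By Lemma \ref{lem:int}, there are two such flats for which the $Y_E$ are not parallel. Otherwise $F$ would telescope; here
$b(U) \in \bQ y$ follows from Lemma \ref{lem:walls}.(2), or is arranged by the choice of $y$ if all residues vanish. Let $E_0$ be
one of the two flats, and let $W$ be spanned by $E_0^{\perp}$ and the normal of the other hyperplane. Then $\dim W = 3$, and $W$
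contains two different centers. By Lemma \ref{lem:sg}, take a separation over $W$ such that all centers in $W_1 + W_2$ lie in $W$.
By Lemma \ref{lem:walls}.(2), $b(W_2) = b(W) = 0$.

Intersect $E_0$ with a wall whose normal lies in $W_1 \setminus W$. By Lemma \ref{lem:walls}.(1) we can translate this wall along
$E_0$ so that Lemma \ref{lem:prop} applies. We obtain a flat $E$ with $\ep_E \ne 0$, $E^{\perp} \subset W_1$ and
$E^{\perp} \not\subset W$. The normal $y$ of $Y_E$ is a center, so it spans $E^{\perp} \cap W$. Choose its sign so that the orbit
of $E$ contains flats with nonzero residue arbitrarily far in the direction $y > 0$. Replace $E$ by such a flat, and put
$H_0 := \bC \times Y_E$.

Let $H$ be a wall with $\ell_H \in W_2 \setminus W$. Put $E' := H_0 \cap H$, $G := E \cap H$ and $r := r(H_0,E')$. The walls
containing $G$ but not $E$ are those containing $E'$. After translating $H$ along $E$, the extreme coefficient $e$ of $\ep_E$
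therefore has a pole of order $r$ along $G$. The only center in $G^{\perp}$ is $y$. So any flat through $G$ with nonzero residue
lies in $H_0$, and hence is $E$ or $E'$. By Lemma \ref{lem:prop}, no product of fewer than $r$ equations of walls through $E'$
annihilates $\ep_{E'}$.

On the other hand, let $u$ be generic with $y(u) > 0$. There are only finitely many orbits of flats $E'$, and finitely many sign
patterns for $u$. Since $H_0$ is far out, some translate of $E'$ by a multiple of $v$ lies far in the direction $u$. There
$\rho_H = 0$ for the walls with $\ell_H(u) > 0$, so the product of the remaining walls annihilates $\ep_{E'}$. Thus $E'$ is
tilted against $y$. Lemma \ref{lem:walls}.(4) gives $b(W_2) \ne b(W)$, a contradiction. \qed

\subsection{Parameters Lost in a Cancellation}
Many free parameters may disappear from $T$ on a single hyperplane. We show that each of them leaves a trace in $\bar{\cN}$.
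Call a class $\gamma$ in the sequence \eqref{eqn:seq} for $T|_Y$ {\sl occupied} if $\bar{\cN}$ has nonzero image in $\cR_{\gamma}$.

\begin{lemma} \label{lem:hidden}
In the situation of Lemma $\ref{lem:spec}$, let $\cN \ne 0$. On $Y$, the slopes of the surviving parameters and of the occupied
classes have the same affine span as the slopes of all parameters.
\end{lemma}
{\it Proof}. Suppose not. Then there is a primitive lattice vector along $Y$ on which the former slopes all take one value $c$,
while some other slope does not. Choose integral coordinates $(a,y,w')$ in which this vector is the shift $\sigma : a \mapsto a+1$.
Take $n + ca$ as the new summation variable and drop the factor $z^{-ca}$; this does not change the submodules.

Now $T = T' T''$, where $T'$ is free of $a$, and the factors of $T''$ cancel on $Y$ in unoccupied classes $\gamma = \gamma(a,w')$
that involve $a$. Call these classes {\sl outer}. After integer shifts of the parameters, each outer class contributes a product
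$\prod_i \vG(n+\gamma+c_i y)^{e_i}$ with $e_i = \pm 1$ and $\sum e_i = 0$. Since $T = T^{\circ}$, some power sum $\sum e_i c_i^j$
is nonzero. With $\psi := \vG'/\vG$, we therefore have, for some $\kappa \ge 1$,
\begin{equation} \label{eqn:exp}
T'' = 1 + y^{\kappa} \sum_{\gamma} \nu_{\gamma} \, \psi^{(\kappa-1)}(n+\gamma) + O(y^{\kappa+1}),
\qquad \mbox{not all } \nu_{\gamma} = 0.
\end{equation}

Put $k_0 := \bC(w')$. Let $\cA$ be the ring of rational functions of $n$ over $k_0(a)$ whose poles are congruent modulo $\bZ$ to
negatives of parameters of $T|_Y$. Let $\cA_0$ be the subring of functions free of $a$. The module
$\hat{\cH} := \cA[[y]] T/\Delta(\cA[[y]] T)$ is torsion-free, and $\cH_{\cO} \to \hat{\cH}$ is injective modulo $y$.

For $j \le \kappa$, the term $T$ is free of $a$ modulo $y^j$. So $\hat{\cH}/y^j$ contains the space $I_j$ spanned over $k_0(a)$ by
the $\sigma$-invariant classes of $\cA_0[y] T$. Every $\sigma$-stable subspace of $I_j$ is spanned by such classes, as one sees from
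its reduced echelon basis.

The quotient $\cR := (\hat{\cH}/y)/I_1$ consists of the polar parts at the outer classes. It has no nonzero $\sigma$-invariant
element. Indeed, the leading coefficient of one would be a rational multiple of $(T|_Y)^{\circ}_{\gamma}$ that is periodic in $a$,
and this is impossible because some factors survive.

By assumption $\bar{\cN} \subset I_1$, so $\bar{\cN}$ is spanned by invariants. If $\cN_{\cO}$ maps into $I_{j-1}$ and
$j \le \kappa$, then its failure to map into $I_j$ is a linear map $\bar{\cN} \to \cR$ commuting with $\sigma$. This map must be
zero. Hence $\cN_{\cO}$ maps into $I_{\kappa}$, and its image is spanned by invariants. So there is a class $\eta \in \cN_{\cO}$
represented by
$$ (r + y^{\kappa} r') \, T, \qquad r \in \cA_0[y], \quad r' \in \cA[[y]], $$
such that $F_0(n) := rT|_{y=0}$ does not telescope. Note that $F_0$ is free of $a$.

The class $(\sigma \eta - \eta)/y^{\kappa}$ lies in $\cN_{\cO}$, so its image in $\cR$ vanishes. By \eqref{eqn:exp},
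\begin{equation} \label{eqn:obs}
F_0 \sum_{\gamma} \nu_{\gamma} (\sigma-1) \psi^{(\kappa-1)}(n+\gamma) + (\sigma-1)(r'T|_{y=0}) = 0
\quad \mbox{in } \cR.
\end{equation}
Take $\gamma$ with $\nu_{\gamma} \ne 0$. We may assume that the coefficient $l$ of $a$ in $\gamma$ is positive. Then
$(\sigma-1)\psi^{(\kappa-1)}(n+\gamma)$ is a nonzero multiple of $\sum_{i=0}^{l-1} (n+\gamma+i)^{-\kappa}$. The class of $r'T$ has
pole order at most $\kappa$ at $\gamma$, since otherwise its leading coefficient would be $\sigma$-invariant. Comparing
coefficients of order $\kappa$ in \eqref{eqn:obs} and putting $t := -\gamma$, we get
$$ \sum_{i=0}^{l-1} F_0(t-i) = G(t) - G(t-l) $$
for some rational multiple $G$ of $F_0$. Therefore $F_0(t) - G(t) + G(t-1)$ has period $l$, so it is zero. Thus $F_0$ telescopes,
a contradiction. \qed

{\it Proof of Theorem $\ref{thm:module}$}. We prove \eqref{eqn:goal} by induction on $m := \dim \cN$. We may assume that $\cN$ is
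simple. For $m = 1$ use Lemma \ref{lem:one}. If $m \ge 2$, then $\cN \subset \cH(T^{\circ})$ by \eqref{eqn:seq}. So we may assume
$T = T^{\circ}$ and $d(T) \ge 6$. Choose $Y$ by Lemma \ref{lem:pinch}. On $Y$ the slopes of all parameters span an affine space of
dimension $d(T) - 1$. Put
$$ \delta := d(T) - 1 - d(T|_Y) \ge 0. $$

If $\delta = 0$, apply the induction hypothesis to the kernel of the one-dimensional quotient of $\bar{\cN}$. It gives
$d(T) \le 2(m-1) + 4 < 2m+3$.

Let $\delta \ge 1$, and let $S$ refer to $T|_Y$. By Lemma \ref{lem:hidden} there are $\delta$ occupied classes $\gamma$ whose slopes
are independent modulo $S$. The gamma factors of $(T|_Y)^{\circ}_{\gamma}$ have slopes in $S - \gamma$, so these $\delta$ terms define
pairwise non-isomorphic modules. Let $\bar{\cN}'$ be the kernel of the map from $\bar{\cN}$ to the sum of the $\cR_{\gamma}$ with slope
outside $S$. Each of the $\delta$ modules is a composition factor of $\bar{\cN}/\bar{\cN}'$. Hence $\dim \bar{\cN}' \le m - \delta$.

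If $\bar{\cN}' \ne 0$, the induction hypothesis gives
$$ d(T) \le 2(m-\delta) + 3 + 1 + \delta \le 2m+3. $$
If $\bar{\cN}' = 0$, a simple submodule of $\bar{\cN}$ falls under the second case of Lemma \ref{lem:one}. Then
$d(T) \le 4 + 1 + \delta \le m + 5 \le 2m+3$. \qed

\section{From Summands to Series} \label{sec:series}
In this section we assume (b).

\subsection{Semisimplicity}
Let $\cM$ be a simple holonomic $\cD$-module on a smooth algebraic variety, and $\tau$ a coordinate such that $\cM$ is not supported on
$\tau = 0$. We recall some facts on the Kashiwara--Malgrange filtration $(V_j)_{j \in \bZ}$ along $\tau = 0$; see \cite{MM}. The map
$\partial_{\tau} : \gr_j \to \gr_{j+1}$ is bijective for $j \ge 0$. Let $\varPsi \subset \gr_{-1}$ and $\varPhi \subset \gr_0$ be the
parts on which $\tau \partial_{\tau}$ and $\partial_{\tau} \tau$, respectively, are nilpotent. Write $\mathsf{N} := \tau \partial_{\tau}$
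on $\varPsi$. Then
$$ \cM/\tau \cM \cong \varPsi/\tau \varPhi, \qquad \tau \varPhi = \mathsf{N} \varPsi. $$
Mochizuki's solution of Kashiwara's conjecture \cite[Theorem 1.4.1]{Mochizuki} shows that the graded module of $\varPsi$ for the
monodromy filtration of $\mathsf{N}$ is semisimple. The image of $\ker \mathsf{N}$ in $\varPsi/\mathsf{N}\varPsi$ is a subquotient of
this graded module. Therefore
\begin{equation} \label{eqn:moch}
\cM/\tau\cM \mbox{ has a semisimple submodule whose quotient is a quotient of } \varPhi.
\end{equation}
Indeed, that quotient is $\varPsi/(\ker \mathsf{N} + \mathsf{N}\varPsi) \cong \mathsf{N}\varPsi/\mathsf{N}^2\varPsi$.

\medskip
{\it Proof of Theorem $\ref{thm:ss}$}. First, $M(T)$ is simple under $k[n]$ and the shifts in $n$. For a nonzero stable subspace and
large $J$, the polynomials whose product with $T_J$ lies in it form a nonzero ideal $(Q)$. In the notation of Lemma \ref{lem:spec}, this
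ideal contains $Q(n+1)A(n)$ and $Q(n-1)B(n-1)$. If $Q$ had roots, the greatest and least in one class modulo $\bZ$ would violate (b).
So $Q$ is constant.

The variables $n, w$ and their shifts generate the ring $\cD$ of differential operators on a torus of dimension $d+1$. The shifts are
the coordinates; we have $\tau = \Delta$ and $n = -(1+\tau)\partial_{\tau}$. The module $\cD T$ is holonomic, since $T$ is a proper
hypergeometric term \cite{WZ2}. Choose a simple submodule $\cM$. By the first paragraph, $k \otimes_{\bC[w]} \cM = M(T)$. Localization
preserves semisimplicity, so by \eqref{eqn:moch} it suffices to determine $k \otimes \varPhi$.

We tensor the filtration with $k$. Let $F \in V_0$ have nonzero class in $\gr_0$, and let $RF \in V_0$ with $R \in k(n)$. Clear the
denominator of $R$ and use the bijections $n^j : \gr_0 \to \gr_j$. This shows that $R(\infty)$ is finite and that
$RF = R(\infty) F$ in $\gr_0$. In particular $\dim_k \gr_0 \le 1$.

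Suppose that $k \otimes \varPhi$ is nonzero, and is spanned by $F = rT$ with $r \sim n^j$ at infinity. Since $\Delta F = 0$ in $\gr_0$,
we have $z = 1$. Since $n \Delta F = 0$ in $\gr_0$, we have $s = j$. So $T$ is Saalsch\"utzian. The shift quotients of $F$ in $w$ tend
to $1$ as $n \to \infty$, so $k \otimes \varPhi$ is the trivial module. \qed

\subsection{Summation}
Let $F := P \varTheta T$, and let $L$ be the $k$-span of its shifts in $w$. Let $\bar{L}$ be the image of $L$ in the twisted module
$\varTheta \cH(T)$. Summation over $n \ge 0$ maps $L$ onto the span $\langle f \rangle \subset \cS$ of the shifts of $f$.

Suppose that an element of $L$ is $\Delta G$ with $G = r \varTheta T \in \varTheta M(T)$. Then $G$ vanishes at integers $n \ll 0$, and
hence at all integers $n \le 0$. So the sum is $\lim_{n \to \infty} G(n,w)$. If the series terminates at $w$, both this limit and
$\varTheta(w)$ are zero. Otherwise $\varTheta T \sim \varTheta(w) z^n n^{-s(w)}$. We conclude that
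\begin{equation} \label{eqn:tel}
\mbox{telescoping elements of $L$ have sum in $k\varTheta$, and sum $0$ unless $T$ is Saalsch\"utzian.}
\end{equation}
In the Saalsch\"utzian case, the coefficient of $n^{-1}$ in the expansion at infinity defines a surjection
$\varrho : \varTheta\cH(T) \to k\varTheta$.

\medskip
{\it Proof of the inequality in Theorem $\ref{thm:main}$}. Suppose that $T$ is not Saalsch\"utzian, or that $\langle f \rangle$ has a
composition factor not isomorphic to $k\varTheta$. By \eqref{eqn:tel} and Theorem \ref{thm:ss}, some composition factor of
$\langle f \rangle$ embeds in $\varTheta\cH(T)$. Theorem \ref{thm:module} gives $d \le 2m+3$.

In the remaining case we may assume $d \ge 6$, and we show that $f$ is elementary. By Theorems \ref{thm:module} and \ref{thm:ss},
$\varTheta\cH(T)$ has at most one composition factor of dimension one. So $\ker \varrho$ has none. If $\varTheta = 0$ in $\cS$, then
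$\langle f \rangle$ is a quotient of $\bar{L}$, and hence is isomorphic to $k\varTheta$. If $\varTheta \ne 0$ in $\cS$, convergence
forces $\varrho(F) = 0$. Then $\bar{L} \subset \ker \varrho$, and \eqref{eqn:tel} gives $f \in k\varTheta$. \qed

{\it Proof of Corollary $\ref{cor:wz}$}. Since $f$ is non-elementary, \eqref{eqn:tel} shows that summation factors through a surjection
$\bar{L} \to kf$. It remains surjective on the intersection of $\bar{L}$ with the semisimple submodule of Theorem \ref{thm:ss}, so it
has a section. Let $F_1 \in L$ represent the image of $f$. The class of $F_1/C$ is invariant under all shifts in $w$, which is the
assertion. \qed

\subsection{Sharpness} \label{ss:sharp}
We complete the proof of Theorem \ref{thm:main} by verifying Example \ref{ex:vwp}. Let $N$ run over $\bN$, and let
$a, b_1, \dots, b_{2m+1}$ run over translates of $\bN$ by algebraically independent constants. For each $N$ the sum is a rational
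function equal to $a$ at $b_1 = 0$, so $f \ne 0$.

Put $t := n + a/2$, and let $u_1, \dots, u_{2m+4}$ be the upper parameters minus $a/2$. Then $\sum u_i = m$. By the reflection formula we
may replace $T$, up to a sign character in $w$, by the even function $\prod \vG(u_i+t)\vG(u_i-t)$. So $t \mapsto -t$ acts on $\cH(T)$
and commutes with the shifts. Let $\cN$ be the odd part of $\ker \varrho$. The summand $tT$ decays like $t^{-3}$, so its class lies in
$\cN$.

Now lower $u_1$ by $m$, so that $\sum u_i = 0$ and $T \sim t^{-2m-4}$. Put $A(t) := \prod (t+u_i)$. By the reduction in Lemma
\ref{lem:spec}, the odd part of $\cH(T)$ is spanned by the odd powers of $t$ times $T$. The relations
$$ \Delta \{ A(-t) (t - {\textstyle\frac12})^{2j} \, T \}
= \{ A(t)(t + {\textstyle\frac12})^{2j} - A(-t)(t - {\textstyle\frac12})^{2j} \} \, T $$
are odd. They have degree $2m+1$ for $j = 0$, and degree $2m+3+2j$ for $j \ge 1$. This leaves the powers
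$t, t^3, \dots, t^{2m-1}$ and $t^{2m+3}$, and $\varrho$ is nonzero only on the last. Hence $\dim \cN \le m$.

The series terminates, so $\langle f \rangle$ is a subquotient of a twist of $\cN$, and its order is at most $m$. It is
non-elementary, by Dougall's formula if $m = 1$, and because $\ker \varrho$ has no composition factor of dimension one if $m \ge 2$.
Since $d = 2m+3$, the inequality just proved shows that the order is exactly $m$. \qed

\end{document}
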